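\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cA}{\mathcal{A}_\eps}
\newcommand{\cB}{\mathcal{B}_\eps}
\newcommand{\ue}{\bar u_\eps}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}

\begin{document}

\title[Brinkman's force from a scalar corrector]
{Brinkman's Force for a Cloud of Spheres\\ from a Scalar Corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Desvillettes, Golse and Ricci
[J. Stat. Phys. \textbf{131} (2008), 941--967] on Stokes or steady
Navier-Stokes flow past $N$ moving balls of radius $1/N$ in a bounded domain
of $\R^3$. As $N\to\infty$, the balls are replaced by the force
$6\pi\nu(j-\rho U)$, where $\nu$ and $U$ are the viscosity and velocity of the
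fluid, and $\rho$ and $j$ are the density and current of the particles. Our
corrector is a truncated Coulomb potential times a constant vector, minus an
explicit compactly supported gradient. The gradient drops out of the weak
formulation, and the force is obtained from one application of Green's formula
to a scalar function. No auxiliary Stokes problem, pressure estimate or
Bogovskii operator is needed.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid that carries many small particles, as in a spray or a settling
suspension, feels the sum of their drag forces. The drag on a ball is
proportional to its radius, so $N$ balls of radius $1/N$ have an effect of
order one, even though their total volume tends to zero. This effect is the
force introduced by Brinkman \cite{Br}.

Its mathematical study goes back to Marchenko and Khruslov \cite{MK}.
Cioranescu and Murat \cite{CM} treated the Laplace equation with periodic holes
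by means of oscillating test functions, and Allaire \cite{Al} did the same for
the Stokes and Navier-Stokes equations. Desvillettes, Golse and Ricci
\cite{DGR} allowed non-periodic positions and individual velocities. Our
purpose is to give a simpler proof of their result.

In \cite{DGR}, the correctors are solutions of the Stokes problem in an
annulus. Their coefficients, energies and boundary stresses are expanded
asymptotically, and two further auxiliary problems give the strong $H^{-1}$
limit of the surface measures that arise. Several other proofs are now known,
in more general settings. Hillairet \cite{Hi} relaxed the separation between
the particles, and Hillairet, Moussa and Sueur \cite{HMS} allowed arbitrary
shapes and rotations. They replace the explicit expansions with a comparison
between cell problems and exterior problems, which rests on Bogovskii's right
inverse of the divergence. Random holes are treated in \cite{GH}, and a
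restriction operator for moving particles is built from Stokes correctors in
\cite{HoMS}. The work closest in aim to ours is that of G\'erard-Varet
\cite{GV}, who gave a short proof in the whole space. His test function solves
a Stokes problem outside all the balls at once. To show that it converges, he
uses bounds on the sums of interactions between particles, a Bogovskii operator
for the perforated domain with bounds uniform in $N$, and $L^p$ estimates for
the Stokes velocity and pressure.

The proof below uses none of these tools. It rests on the following
observation. Let $E$ be a compactly supported radial vector field and let
$\theta=\Div E$. For $b\in\R^3$, the field
$$
\theta b-\nabla(b\cdot E)
$$
is solenoidal and compactly supported, and it equals $\frac23b$ on any ball
about the origin on which $\theta=1$. When it is tested against a solenoidal
field, only the term $\theta b$ contributes. Hence the Stokes computation
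reduces to the scalar one, and $6\pi$ appears as $\frac32$ times the capacity
$4\pi$ of the unit ball. Moreover, $E$ can be cut off smoothly, so that the
friction term comes with a bounded density and Rellich's theorem suffices to
pass to the limit. The argument does use the spherical shape of the particles.

Several ingredients are borrowed. The scheme with two solenoidal correctors is
that of \cite{DGR}. Without the cutoff, our corrector is the classical Stokes
flow, essentially in the form given in \cite[\S20]{LL}; modifying this flow only
in an outer shell is an idea of \cite{Al}. That it is generated by a uniform
force on the sphere is exploited in \cite{GV,HJ}. Computing the total force on
the outer shell by conservation of flux is taken from \cite{Hi}. Cutting off a
vector potential is a standard device, used in \cite{HMS} to lift the boundary
data and in \cite{HI} to adapt test functions to a small body. The factor
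$\frac32$ between friction and capacity is well known in physics \cite{HD}.
What we add is the use of the scalar reduction above to carry out the whole
homogenization argument.

\section{The model and the main results}\label{model}

\subsection{The fluid and the particles}

Let $\Om\subset\R^3$ be a smooth bounded domain. For each $N$, set
$$
\eps=1/N,\qquad r_\eps=\eps^{1/3}.
$$
We are given centers $x_1,\dots,x_N\in\Om$ and velocities
$v_1,\dots,v_N\in\R^3$, all depending on $N$, such that
\begin{equation}\label{sep}
|x_k-x_l|>2r_\eps\quad(k\ne l),\qquad \dist(x_k,\partial\Om)>r_\eps .
\end{equation}
Thus the balls $B(x_k,r_\eps)$ are disjoint and contained in $\Om$. We assume
that
\begin{equation}\label{energy}
\sup_N\frac1N\sum_{k=1}^N|v_k|^2<\infty
\end{equation}
and that, weakly in the sense of measures,
\begin{equation}\label{moments}
\frac1N\sum_{k=1}^N\delta_{x_k}\wto\rho,\qquad
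\frac1N\sum_{k=1}^Nv_k\delta_{x_k}\wto j,
\end{equation}
where $\rho$ and $j$ are continuous on $\bar\Om$. In particular $\rho\ge0$.

The fluid occupies $\Om_\eps=\Om\setminus\bigcup_k\bar B(x_k,\eps)$. Given
$g\in L^2(\Om)^3$, its velocity solves
\begin{equation}\label{micro}
\left\{
\begin{aligned}
&\lambda\,u_\eps\cdot\nabla u_\eps-\nu\Delta u_\eps+\nabla p_\eps=g,
\qquad\Div u_\eps=0\quad\text{in }\Om_\eps,\\
&u_\eps=v_k\ \text{ on }\partial B(x_k,\eps),\qquad
u_\eps=0\ \text{ on }\partial\Om .
\end{aligned}
\right.
\end{equation}
The Stokes case is $\lambda=0$, $\nu=1$, and the Navier-Stokes case is
$\lambda=1$, $\nu>0$. We write $\ue$ for $u_\eps$ extended by $v_k$ in each
$B(x_k,\eps)$.

Let $V$ be the space of solenoidal fields in $H^1_0(\Om)^3$, extended by zero
outside $\Om$. To say that $u_\eps$ is a weak solution of \eqref{micro} means
that $\ue\in V$ and
\begin{equation}\label{weak}
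\nu\int_\Om\nabla\ue:\nabla W+\lambda\int_\Om(\ue\cdot\nabla\ue)\cdot W
=\int_\Om g\cdot W
\end{equation}
for every $W\in V$ that vanishes on all the balls $B(x_k,\eps)$.

\subsection{The mean-field limit}

The limit problem is
\begin{equation}\label{macro}
\left\{
\begin{aligned}
&\lambda\,U\cdot\nabla U-\nu\Delta U+\nabla\Pi=g+6\pi\nu(j-\rho U)
\quad\text{in }\Om,\\
&\Div U=0\quad\text{in }\Om,\qquad U=0\quad\text{on }\partial\Om .
\end{aligned}
\right.
\end{equation}
A weak solution is a field $U\in V$ such that, for all $w\in V$,
\begin{equation}\label{weakmacro}
\nu\int_\Om\nabla U:\nabla w+\lambda\int_\Om(U\cdot\nabla U)\cdot w
=\int_\Om\big(g+6\pi\nu(j-\rho U)\big)\cdot w .
\end{equation}
The following statements are Theorems 1 and 2 of \cite{DGR}.

\begin{thm}\label{T1}
Assume \eqref{sep}--\eqref{moments}, and let $\lambda=0$, $\nu=1$. Let $u_\eps$
be the weak solution of \eqref{micro}. As $N\to\infty$, the fields $\ue$
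converge to the unique weak solution $U$ of \eqref{macro}, weakly in
$H^1_0(\Om)^3$ and strongly in $L^2(\Om)^3$.
\end{thm}

Write $\|\cdot\|_p$ for the $L^p$ norm, and let $C_P$ be the constant in the
Poincar\'e inequality $\|z\|_2\le C_P\|\nabla z\|_2$ on $H^1_0(\Om)$. As in
\cite{DGR}, let $\nu_0$ be the largest root of
\begin{equation}\label{nu0}
\nu^2=4C_P^{3/2}\big(\|g\|_2+6\pi\nu\|j\|_2\big).
\end{equation}

\begin{thm}\label{T2}
Assume \eqref{sep}--\eqref{moments}, and let $\lambda=1$, $\nu>\nu_0$. Then the
conclusion of Theorem \ref{T1} holds for any choice of weak solutions $u_\eps$
of \eqref{micro}.
\end{thm}

We prove the two theorems together. Apart from the Poincar\'e inequality, we
use three textbook facts: the embedding $H^1_0(\Om)\subset L^4(\Om)$ is compact;
the solenoidal fields in $C_c^\infty(\Om)^3$ are dense in $V$
\cite[Ch.~I, \S1]{Te}; and $\|z\|_4^4\le4\|z\|_2\|\nabla z\|_2^3$ on
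$H^1_0(\Om)$ \cite[Ch.~1, \S1]{La}. The last one serves only to obtain the
value of $\nu_0$.

\section{Method of proof}\label{method}

From now on $N\ge3$, so that $2\eps<r_\eps$. The letter $C$ denotes constants
independent of $N$ and $k$.

\subsection{The role of the correctors}

Let $w\in C_c^\infty(\Om)^3$ be solenoidal. We shall construct two fields
$\cA,\cB\in V$, the first independent of $w$, such that
\begin{gather}
\cA=v_k\quad\text{and}\quad\cB=w\quad\text{on }B(x_k,\eps),
\qquad k=1,\dots,N,\label{values}\\
\cA\wto0\quad\text{and}\quad\cB\wto0\quad\text{in }V.\label{small}
\end{gather}
In particular both are bounded in $V$ and tend to $0$ strongly in $L^4$. In this
section we draw the consequences of these two properties.

\subsection{Weak compactness of $\ue$}

Take $W=\ue-\cA$ in \eqref{weak}. Since
\begin{equation}\label{skew}
\int_\Om(u\cdot\nabla z)\cdot z=\tfrac12\int_\Om u\cdot\nabla|z|^2=0
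\qquad\text{for }u,z\in V,
\end{equation}
we obtain
\begin{align*}
\nu\|\nabla\ue\|_2^2
&=\nu\int_\Om\nabla\ue:\nabla\cA+\int_\Om g\cdot(\ue-\cA)
+\lambda\int_\Om(\ue\cdot\nabla\ue)\cdot\cA\\
&\le C\big(1+\|\nabla\ue\|_2\big)+C\|\cA\|_4\|\nabla\ue\|_2^2 .
\end{align*}
For large $N$ the last term is absorbed by the left-hand side, so $\ue$ is
bounded in $V$. Every subsequence therefore has a further subsequence along
which
\begin{equation}\label{conv}
\ue\wto U\ \text{ in }V,\qquad \ue\to U\ \text{ in }L^4(\Om)^3
\end{equation}
for some $U\in V$. We work along such a subsequence.

\subsection{Reduction to a single limit}

Now take $W=w-\cB$ in \eqref{weak}. By \eqref{small} and \eqref{conv}, the
product $\ue\otimes(w-\cB)$ tends to $U\otimes w$ strongly in $L^2$, while
$\nabla\ue\wto\nabla U$ in $L^2$. Hence
\begin{equation}\label{reduced}
\nu\int_\Om\nabla U:\nabla w+\lambda\int_\Om(U\cdot\nabla U)\cdot w
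-\int_\Om g\cdot w=\nu\lim_{\eps\to0}\int_\Om\nabla\ue:\nabla\cB .
\end{equation}
It remains to construct the correctors and to identify the limit on the right.

\section{Explicit formulas for one particle}\label{one}

Fix a radial function $\chi\in C_c^\infty(B(0,1))$ with $\chi(y)=1$ for
$|y|\le\frac12$. Set
$$
E(y)=\chi\Big(\frac y{r_\eps}\Big)f(|y|)\,y,\qquad
f(r)=
\begin{cases}
\dfrac13,&r\le\eps,\\[8pt]
\dfrac{\eps}{2r}-\dfrac{\eps^3}{6r^3},&r>\eps .
\end{cases}
$$
Both $f$ and $f'$ are continuous at $r=\eps$. So $E$ is $C^1$ with Lipschitz
gradient, and it has compact support in $B(0,r_\eps)$. The fields $y/|y|$ and
$y/|y|^3$ are homogeneous of degrees $0$ and $-2$, and the derivatives of order
$m$ of $\chi(y/r_\eps)$ are bounded by $C|y|^{-m}$. Leibniz's rule gives
\begin{equation}\label{decay}
|\nabla^mE(y)|\le C\eps|y|^{-m}\qquad\text{for }|y|>\eps,\quad m=1,2,3.
\end{equation}
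Let $\theta=\Div E$. Since $\Div(f(|y|)y)=3f+rf'$, we have
\begin{equation}\label{theta}
\theta(y)=1\ \text{ for }|y|\le\eps,\qquad
\theta(y)=\frac{\eps}{|y|}\ \text{ for }\eps\le|y|\le\frac{r_\eps}2 .
\end{equation}

For $b\in\R^3$, define
$$
\phi[b]=\tfrac32\big(\theta b-\nabla(b\cdot E)\big).
$$
This field is Lipschitz, with compact support in $B(0,r_\eps)$. Since $E$ is
radial, its Jacobian matrix is symmetric, so
$\nabla(b\cdot E)=(b\cdot\nabla)E$. This has divergence $b\cdot\nabla\theta$,
as does $\theta b$. Thus
\begin{equation}\label{phi1}
\Div\phi[b]=0,\qquad
\phi[b]=\tfrac32\big(b-\tfrac13b\big)=b\ \text{ on }B(0,\eps).
\end{equation}
Squaring \eqref{decay} for $m=1,2$ and integrating over $\eps<|y|<r_\eps$, we
get with \eqref{phi1}
\begin{equation}\label{phi2}
\|\phi[b]\|_2^2\le C\eps^2r_\eps|b|^2,\qquad
\|\nabla\phi[b]\|_2^2\le C\eps|b|^2 .
\end{equation}

Next, set $h=\Delta\theta/(4\pi\eps)$ for $|y|>\eps$, and $h=0$ elsewhere. By
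\eqref{theta}, Green's formula in $\{|y|>\eps\}$ reads
\begin{equation}\label{green}
\int_{\R^3}\nabla\psi\cdot\nabla\theta
=\frac1\eps\int_{|y|=\eps}\psi\,dS-4\pi\eps\int_{\R^3}h\psi,
\qquad\psi\in H^1_{\rm loc}(\R^3).
\end{equation}
The function $h$ satisfies
\begin{equation}\label{h}
\operatorname{supp}h\subset B(0,r_\eps),\qquad |h|\le Cr_\eps^{-3},\qquad
\int_{\R^3}h=1 .
\end{equation}
Indeed, $h=0$ for $|y|<r_\eps/2$ because $1/|y|$ is harmonic, so the bound
follows from \eqref{decay} with $m=3$. The value of the integral is
\eqref{green} with $\psi=1$.

Finally, let $u\in H^1(\R^3)^3$ be solenoidal and equal to a constant $v$ on
$B(0,\eps)$. For $q\in C_c^\infty(\R^3)$, integration by parts gives
$$
\int_{\R^3}\nabla u:\nabla^2q=\int_{\R^3}(\Div u)\,\Delta q=0 .
$$
By density this holds for all $q\in H^2(\R^3)$, in particular for $q=b\cdot E$.
Applying \eqref{green} to $\psi=b\cdot u$, we arrive at the exact identity
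\begin{equation}\label{drag}
\int_{\R^3}\nabla u:\nabla\phi[b]
=\frac32\int_{\R^3}\nabla(b\cdot u)\cdot\nabla\theta
=6\pi\eps\;b\cdot\Big(v-\int_{\R^3}hu\Big).
\end{equation}
This is Stokes' drag law, with the weighted mean $\int hu$ in place of the
velocity at infinity.

\section{Passage to the limit}\label{limit}

\subsection{The correctors $\cA$ and $\cB$}

Define
$$
\cA(x)=\sum_{k=1}^N\phi[v_k](x-x_k),\qquad
\Phi_\eps(x)=\sum_{k=1}^N\phi[w(x_k)](x-x_k).
$$
By \eqref{sep}, the terms of each sum have disjoint supports contained in $\Om$.
By \eqref{phi1}, these fields belong to $V$, and they equal $v_k$ and $w(x_k)$
respectively on $B(x_k,\eps)$. By \eqref{phi2}, \eqref{energy} and the
boundedness of $w$,
$$
\|\nabla\cA\|_2^2+\|\nabla\Phi_\eps\|_2^2\le C,\qquad
\|\cA\|_2^2+\|\Phi_\eps\|_2^2\le C\eps r_\eps .
$$
Hence both tend to $0$ weakly in $V$.

We still have to account for the variation of $w$ across each ball. Write
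$w=\curl a$, where $a=\curl\big(\frac1{4\pi|x|}*w\big)$ is smooth on $\R^3$. Let
$T_k$ be the Taylor polynomial of degree one of $a$ at $x_k$, so that
$\curl T_k=w(x_k)$. Set
$$
Z_\eps=\sum_{k=1}^N\curl\Big(\chi\Big(\frac{x-x_k}{2\eps}\Big)(a-T_k)\Big).
$$
Then $Z_\eps\in V$ and $Z_\eps=w-w(x_k)$ on $B(x_k,\eps)$. On $B(x_k,2\eps)$ we
have $|\nabla^m(a-T_k)|\le C\eps^{2-m}$ for $m=0,1,2$, whence
$|\nabla Z_\eps|\le C$. Outside these balls $Z_\eps$ vanishes. Therefore
\begin{equation}\label{Z}
\|\nabla Z_\eps\|_2^2\le CN\eps^3\to0 .
\end{equation}
With $\cB=\Phi_\eps+Z_\eps$, properties \eqref{values} and \eqref{small} are
proved.

\subsection{Limit of $\int_\Om\nabla\ue:\nabla\cB$}

Apply \eqref{drag} to $u=\ue(x_k+\cdot)$ and $b=w(x_k)$, and sum over $k$. Since
$\eps=1/N$, this gives
\begin{equation}\label{sum}
\int_\Om\nabla\ue:\nabla\Phi_\eps
=\frac{6\pi}N\sum_{k=1}^Nv_k\cdot w(x_k)-6\pi\int_\Om H_\eps\cdot\ue,
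\end{equation}
where
$$
H_\eps(x)=\frac1N\sum_{k=1}^Nh(x-x_k)\,w(x_k).
$$
The first term on the right of \eqref{sum} tends to $6\pi\int_\Om j\cdot w$ by
\eqref{moments}. For $\zeta\in C_c^\infty(\Om)^3$, \eqref{h} and \eqref{moments}
yield
\begin{equation}\label{Hweak}
\int_\Om H_\eps\cdot\zeta=\frac1N\sum_{k=1}^Nw(x_k)\cdot\zeta(x_k)+O(r_\eps)
\to\int_\Om\rho\,w\cdot\zeta .
\end{equation}
The terms of $H_\eps$ have disjoint supports, so
$|H_\eps|\le C/(Nr_\eps^3)=C$. Thus $H_\eps\wto\rho w$ in $L^2(\Om)^3$. Since
$\ue\to U$ strongly in that space,
\begin{equation}\label{friction}
\int_\Om H_\eps\cdot\ue\to\int_\Om\rho\,w\cdot U .
\end{equation}
By \eqref{Z}, the field $Z_\eps$ does not contribute to the limit, and so
\begin{equation}\label{force}
\int_\Om\nabla\ue:\nabla\cB\to6\pi\int_\Om(j-\rho U)\cdot w .
\end{equation}

\subsection{The limit problem}

Inserting \eqref{force} in \eqref{reduced} gives \eqref{weakmacro} for all
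solenoidal $w\in C_c^\infty(\Om)^3$, and by density for all $w\in V$. So every
limit $U$ in \eqref{conv} is a weak solution of \eqref{macro}. The convergence
of the whole sequence follows once we know that this solution is unique.

Let $U_1,U_2$ be two weak solutions and $Y=U_1-U_2$. Subtract their equations
and take $w=Y$. By \eqref{skew} and $\rho\ge0$,
\begin{equation}\label{uniq}
\nu\|\nabla Y\|_2^2\le-\lambda\int_\Om(Y\cdot\nabla U_1)\cdot Y
\le\lambda\|\nabla U_1\|_2\|Y\|_4^2 .
\end{equation}

\subsubsection{The Stokes case}
Here $\lambda=0$, so $Y=0$. Theorem \ref{T1} is proved. \qed

\subsubsection{The Navier-Stokes case}
Taking $w=U_1$ in the equation for $U_1$ gives
$\nu\|\nabla U_1\|_2\le C_P(\|g\|_2+6\pi\nu\|j\|_2)$. We also have
$\|Y\|_4^2\le2C_P^{1/2}\|\nabla Y\|_2^2$. For $\nu>\nu_0$, \eqref{uniq} and
\eqref{nu0} then give
$$
\nu\|\nabla Y\|_2^2
\le\frac{2C_P^{3/2}}{\nu}\big(\|g\|_2+6\pi\nu\|j\|_2\big)\|\nabla Y\|_2^2
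\le\frac\nu2\|\nabla Y\|_2^2 .
$$
Hence $Y=0$, and Theorem \ref{T2} is proved. \qed

\section{Appendix: less separated particles}

This appendix is not used above. It shows that the argument does not owe its
brevity to the choice $r_\eps=\eps^{1/3}$. We claim that Theorems \ref{T1} and
\ref{T2} remain true if \eqref{sep} holds with any $r_\eps\to0$ such that
$Nr_\eps\to\infty$, provided that
$$
\lim_{\delta\to0}\limsup_{N\to\infty}S_N(\delta)=0,\qquad
S_N(\delta)=\frac1{N^2}\sum_{0<|x_k-x_l|<\delta}\frac1{|x_k-x_l|}.
$$
Conditions of this kind appear in \cite{PV} and \cite{GV}.

We still have $2\eps<r_\eps$ for large $N$. The only other use of the value of
$r_\eps$ was the bound $|H_\eps|\le C$, in the proof of \eqref{friction}. Put
$G_\eps=H_\eps-\rho w$. Introducing the Newtonian potential of $G_\eps$ and
using the Cauchy-Schwarz inequality, we get
$$
\Big|\int_\Om G_\eps\cdot\ue\Big|^2\le\frac{I_\eps}{4\pi}\|\nabla\ue\|_2^2,
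\qquad I_\eps=\iint\frac{G_\eps(x)\cdot G_\eps(y)}{|x-y|}\,dx\,dy .
$$
So \eqref{friction} follows if $I_\eps\to0$.

For large $N$, the fields $G_\eps$ are supported in a fixed compact subset of
$\Om$. They are bounded in $L^1$ by \eqref{h}, and they tend to $0$ weakly as
measures by \eqref{Hweak}. Hence the double integral tends to $0$ if its kernel
is replaced by the continuous kernel $1/\max(|x-y|,\delta)$. Once
$2r_\eps<\delta$, the error made in this replacement is at most
$$
\iint_{|x-y|<\delta}\frac{|G_\eps(x)|\,|G_\eps(y)|}{|x-y|}\,dx\,dy
\le C\Big(\delta^2+\frac1{Nr_\eps}+S_N(2\delta)\Big).
$$
To see this, use
$|G_\eps|\le|\rho w|+C(Nr_\eps^3)^{-1}\sum_k\mathbf 1_{B(x_k,r_\eps)}$ and
expand. The terms containing the bounded function $\rho w$ give $C\delta^2$, and
the terms with $k=l$ give $C/(Nr_\eps)$. For $k\ne l$, only pairs with
$|x_k-x_l|<2\delta$ contribute, and the mean of $1/|x-y|$ over
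$B(x_k,r_\eps)\times B(x_l,r_\eps)$ is $1/|x_k-x_l|$ by harmonicity. Letting
$N\to\infty$ and then $\delta\to0$ proves the claim. \qed

\begin{thebibliography}{99}

\bibitem{Al}
G. Allaire.
\emph{Homogenization of the Navier-Stokes equations in open sets perforated with
tiny holes I}.
Arch. Rational Mech. Anal. \textbf{113} (1991), 209--259.

\bibitem{Br}
H.C. Brinkman.
\emph{A calculation of the viscous force exerted by a flowing fluid on a dense
swarm of particles}.
Appl. Sci. Res. A \textbf{1} (1949), 27--34.

\bibitem{CM}
D. Cioranescu, F. Murat.
\emph{Un terme \'etrange venu d'ailleurs}.
Coll\`ege de France Seminar, Vol.~2, Research Notes in Mathematics \textbf{60},
Pitman, 1982, 98--138.

\bibitem{DGR}
L. Desvillettes, F. Golse, V. Ricci.
\emph{The mean-field limit for solid particles in a Navier-Stokes flow}.
J. Stat. Phys. \textbf{131} (2008), 941--967. arXiv:math/0703125.

\bibitem{GV}
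D. G\'erard-Varet.
\emph{A simple justification of effective models for conducting or fluid media
with dilute spherical inclusions}.
Asymptot. Anal. \textbf{128} (2022), 31--53. arXiv:1909.11931.

\bibitem{GH}
A. Giunti, R.M. H\"ofer.
\emph{Homogenization for the Stokes equations in randomly perforated domains
under almost minimal assumptions on the size of the holes}.
arXiv:1809.04491.

\bibitem{HI}
J. He, D. Iftimie.
\emph{On the small rigid body limit in 3D incompressible flows}.
arXiv:1812.09196.

\bibitem{Hi}
M. Hillairet.
\emph{On the homogenization of the Stokes problem in a perforated domain}.
Arch. Rational Mech. Anal. \textbf{230} (2018), 1179--1228. arXiv:1604.04379.

\bibitem{HMS}
M. Hillairet, A. Moussa, F. Sueur.
\emph{On the effect of polydispersity and rotation on the Brinkman force induced
by a cloud of particles on a viscous incompressible flow}.
Kinet. Relat. Models \textbf{12} (2019), 681--701. arXiv:1705.08628.

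\bibitem{HJ}
R.M. H\"ofer, J. Jansen.
\emph{Convergence rates and fluctuations for the Stokes-Brinkman equations as
homogenization limit in perforated domains}.
arXiv:2004.04111.

\bibitem{HoMS}
R.M. H\"ofer, A. Mecherbet, G. Sperone.
\emph{Effective Brinkman's term for the steady-state Navier-Stokes equations with
prescribed flux or pressure drop in a junction of pipes}.
arXiv:2608.03672.

\bibitem{HD}
J.B. Hubbard, J.F. Douglas.
\emph{Hydrodynamic friction of arbitrarily shaped Brownian particles}.
Phys. Rev. E \textbf{47} (1993), R2983--R2986.

\bibitem{La}
O.A. Ladyzhenskaya.
``The Mathematical Theory of Viscous Incompressible Flow''.
Gordon and Breach, New York, 1969.

\bibitem{LL}
L.D. Landau, E.M. Lifshitz.
``Fluid Mechanics''. Pergamon Press, Oxford, 1987.

\bibitem{MK}
V.A. Marchenko, E.Ya. Khruslov.
``Boundary Value Problems in Domains with a Fine-Grained Boundary'' (Russian).
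Naukova Dumka, Kiev, 1974.

\bibitem{PV}
G.C. Papanicolaou, S.R.S. Varadhan.
\emph{Diffusion in regions with many small holes}.
In ``Stochastic Differential Systems'', Lecture Notes in Control and Information
Sciences \textbf{25}, Springer, 1980, 190--206.

\bibitem{Te}
R. Temam.
``Navier-Stokes Equations: Theory and Numerical Analysis''.
AMS Chelsea, Providence, 2001.

\end{thebibliography}
\end{document}
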